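\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\textsc{Competing Models:\\ A Short Proof of the Large-Sample Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bayesian agents forecast with different sets of regressors, and the one who expects the smallest error wins. Montiel Olea, Ortoleva, Pai and Prat show that in large samples a model that omits a relevant regressor loses, while a model with superfluous regressors beats the true one with a probability that does not vanish. We give a short, self-contained proof. Their higher-order Laplace expansion is replaced by an integration by parts that uses one derivative of the prior. The argument also supplies an independence step missing from the original proof. The original statement writes the winning probability as a limit. We show that it is always bounded away from zero, give a condition under which it converges, and show by example that it can otherwise oscillate.
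\end{abstract}

\section{Introduction}

When an asset is worth more to someone who can forecast well, it goes to the bidder who is most confident in her forecasts. Bidders who have seen the same evidence can still differ in confidence, because they disagree about which variables matter. One would like to know whether abundant evidence hands the asset to the bidder whose list of variables is right.

\citet{MOPP}, henceforth MOPP, find that it does so only in part. Their main theorem, Proposition 3, says that omitting a relevant variable is eventually fatal, whereas including irrelevant ones is not.\footnote{Numbers refer to the arXiv version of MOPP.} It holds for all smooth, positive prior densities. In this paper, we prove that theorem from the law of large numbers and the divergence theorem.

\paragraph{The model.} Each agent runs a Gaussian linear regression on her own covariates. The winner has the lowest subjective posterior mean squared prediction error (subjective MSPE). This is the sum of the posterior mean of the error variance, which MOPP call \emph{model fit}, and a term involving the posterior variance of the coefficients, which they call \emph{model estimation uncertainty}. Two models that both contain the truth differ only at order $1/n$. The difficulty is to evaluate posterior moments to that order for a general prior.

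\paragraph{Results.} The proof rests on one observation. The gap between the error variance and its least-squares estimate is \emph{exactly} a directional derivative of the average log-likelihood. Integrating by parts against the posterior moves the derivative off the likelihood and produces the factor $1/n$. A second choice of direction gives the posterior variance of the coefficients. Lemma \ref{lem:moments} records these two facts. Nothing is Taylor expanded, and the posterior is never approximated by a normal distribution.

The theorem, Proposition \ref{prop:main} below, follows quickly. Up to a negligible error, the larger model wins when a chi-squared variable exceeds a threshold that depends only on the covariates and is therefore independent of that variable. This gives a formula for the winning probability and shows that all its limit points lie in $(0,1]$. MOPP write that its \emph{limit} lies in $(0,1]$. Their hypotheses do not guarantee that a limit exists, as an example shows, so that clause has to be read as a lower limit. This is our only change to their conclusions.

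\paragraph{Related Literature.} MOPP obtain model fit from the expansion theorem of \citet{KTK}. Integration by parts is an established alternative for studying posteriors, used by \citet{W89,W92} and, in the form closest to ours, by \citet{Rosa}. Section \ref{sec:lit} says what is borrowed and compares the proofs.

\paragraph{Outline.} Section \ref{sec:model} recalls the setting, and Section \ref{sec:look} presents the key identity. Section \ref{sec:large} states the theorem. Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:conc} concludes. The proof is in Appendix \ref{app:main}. Appendix \ref{app:supp}, which that proof does not use, contains the example and short derivations of MOPP's two small-sample propositions.

\section{Model and Single-Agent Problem}\label{sec:model}

The setting and terminology are those of MOPP.

\paragraph{Data.} Every agent sees $D_n=(Y,X)\in\R^n\times\R^{n\times k}$, whose rows are independent draws of $(y,x)$ from a distribution $\Prob$.

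\paragraph{Models and Priors.} An agent with prior $\pi$ uses the covariates in a set $J=J(\pi)\subseteq\{1,\dots,k\}$. She believes that
\[
x\sim P,\qquad y\mid x\sim\mathcal N(x_J'\beta,\sigma^2).
\]
Her unknowns are $\theta=(\beta,\sigma^2)\in\Theta:=\R^{|J|}\times(0,\infty)$ and $P$, which ranges over a parametric family.

\paragraph{Prediction.} Her subjective MSPE, $L^*(\pi,D_n)$, is the minimum over functions $f$ of her posterior expectation of $(y-f(x))^2$ for a new draw $(y,x)$.

\subsection{The Two Parts of Subjective MSPE}

Let $M_n(\pi):=\E_\pi[\,\E_P[x_Jx_J']\mid D_n]$.\footnote{To allow infinite values, for positive semidefinite $A$ we read $\tr(AM_n(\pi))$ as $\E_\pi[\,\E_P[x_J'Ax_J]\mid D_n]\in[0,\infty]$.} The decomposition below is MOPP's Lemma 1. We reprove it, and note one further property that will matter.

\begin{restatable}{lemma}{lemdecomp}\label{lem:decomp}
Suppose $\theta$ and $P$ are independent under $\pi$. Then $M_n(\pi)$ depends on the data only through $X$. Whenever $\beta$ has finite posterior variance,
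\[
L^*(\pi,D_n)=\E_\pi[\sigma^2\mid D_n]+\frac{U_n(\pi)}{n},
\qquad
U_n(\pi):=\tr\big(n\V_\pi[\beta\mid D_n]\,M_n(\pi)\big).
\]
\end{restatable}

\section{Integration by Parts: A First Look}\label{sec:look}

Fix a model $J$ and abbreviate $\sigma^2$ to $s$. Let $\hat\beta_n$ be the least-squares estimate, and put
\[
v_n=v_n(J):=\frac{|Y-X_J\hat\beta_n|^2}{n},\qquad
S_n:=\frac{X_J'X_J}{n},\qquad
q_n:=(\beta-\hat\beta_n)'S_n(\beta-\hat\beta_n).
\]
The likelihood of $\theta$ is proportional to $e^{-nh_n}$, where
\begin{equation}\label{eq:h}
h_n=\frac12\log s+\frac{v_n+q_n}{2s},\qquad
\nabla h_n=\left(\frac{S_n(\beta-\hat\beta_n)}{s},\ \frac{s-v_n-q_n}{2s^2}\right).
\end{equation}
Differentiating along the vector field $F_n=\big(s(\beta-\hat\beta_n),\,2s^2\big)$ makes $q_n$ cancel:
\begin{equation}\label{eq:key}
F_n\cdot\nabla h_n=s-v_n,\qquad \dv F_n=(|J|+4)\,s.
\end{equation}
If $\theta$ has prior density $\pi$ and boundary terms can be ignored, integration by parts against $\pi e^{-nh_n}$ gives
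\[
n\,\E_\pi[s-v_n\mid D_n]=\E_\pi\big[(|J|+4)s+F_n\cdot\nabla\log\pi\ \big|\ D_n\big].
\]
The right side carries no factor of $n$, so to find its limit we need only know where the posterior concentrates. In the proof we integrate over a fixed ball around that point. The boundary term is then exponentially small, and no condition on the tails of the prior is needed.

\section{The Winner with Large $n$}\label{sec:large}

We use two assumptions. Each is implied by MOPP's assumption of the same number, together with their standing conditions.

\begin{assumption}\label{a:dgp}
Under $\Prob$, $y\mid x\sim\mathcal N(x'\beta_0,\sigma_0^2)$ with $\sigma_0^2>0$, and $\Sigma:=\E[xx']$ is finite and positive definite.
\end{assumption}

\begin{assumption}\label{a:prior}
Under $\pi$, $\theta$ is independent of $P$ and has a strictly positive, continuously differentiable probability density on $\Theta$, also denoted $\pi$.
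\end{assumption}

Let $J_0$ be the set of nonzero coordinates of $\beta_0$, and let $\Sigma_J:=\E[x_Jx_J']$. Write $\beta_J^*$ for the minimizer in
\begin{equation}\label{eq:pop}
\sigma_J^2:=\min_b\E(y-x_J'b)^2=\sigma_0^2+\min_b\E(x'\beta_0-x_J'b)^2 .
\end{equation}
Since $\Sigma$ is positive definite, $\sigma_J^2=\sigma_0^2$ if $J_0\subseteq J$, and $\sigma_J^2>\sigma_0^2$ otherwise.

\begin{restatable}{lemma}{lemmoments}\label{lem:moments}
Under Assumptions \ref{a:dgp} and \ref{a:prior}, with $J=J(\pi)$, almost surely $v_n(J)\to\sigma_J^2$ and
\begin{align*}
n\big(\E_\pi[\sigma^2\mid D_n]-v_n(J)\big)&\to
c(\pi):=(|J|+4)\sigma_J^2+2\sigma_J^4\,\frac{\partial\log\pi}{\partial\sigma^2}(\beta_J^*,\sigma_J^2),\\
n\V_\pi[\beta\mid D_n]&\to\sigma_J^2\,\Sigma_J^{-1}.
\end{align*}
\end{restatable}

\begin{restatable}[MOPP, Proposition 3]{proposition}{propmain}\label{prop:main}
Let Assumption \ref{a:dgp} hold. Let $\Pi$ be a finite set of priors, each satisfying Assumption \ref{a:prior} and $U_n(\pi)=O_\Prob(1)$, and let some $\pi^*\in\Pi$ have $J_0\subseteq J(\pi^*)$.
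\begin{enumerate}
\item[(i)] The probability that some minimizer $\pi$ of $L^*(\cdot,D_n)$ over $\Pi$ has $J_0\not\subseteq J(\pi)$ tends to zero.
\item[(ii)] If $\pi,\pi_0\in\Pi$ and $J(\pi_0)=J_0\subsetneq J(\pi)$, then
\[
\liminf_{n\to\infty}\ \Prob\big(L^*(\pi,D_n)<L^*(\pi_0,D_n)\big)\in(0,1].
\]
The lower limit is a limit if $U_n(\pi)-U_n(\pi_0)$ converges in distribution.
\end{enumerate}
\end{restatable}

Part (i) holds because each agent's subjective MSPE tends to $\sigma_J^2$. For part (ii) we compute the probability. Let $d=|J(\pi)|-|J_0|$, and let $G_d(t)$ be the probability that a $\chi^2_d$ variable exceeds $t$. Put
\[
\tau_n(\pi):=\tr\big(\Sigma_{J(\pi)}^{-1}M_n(\pi)\big),\qquad
T_n:=\frac{c(\pi)-c(\pi_0)}{\sigma_0^2}+\tau_n(\pi)-\tau_n(\pi_0),
\]
with $T_n:=0$ if either trace is infinite. The proof shows that $T_n=O_\Prob(1)$ and
\begin{equation}\label{eq:formula}
\Prob\big(L^*(\pi,D_n)<L^*(\pi_0,D_n)\big)=\E[G_d(T_n)]+o(1).
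\end{equation}

\paragraph{Existence of the Limit.} Suppose both agents learn the second moments of their covariates, so that $M_n\to\Sigma_J$ in probability. Then $\tau_n\to|J|$, and \eqref{eq:formula} converges to
\[
G_d\left(2d+2\sigma_0^2\Big[\frac{\partial\log\pi}{\partial\sigma^2}-\frac{\partial\log\pi_0}{\partial\sigma^2}\Big]\right),
\]
with derivatives taken at the true parameters. This is the formula of MOPP's Proposition 4, up to a misprint in its first term. The hypotheses of their Proposition 3, however, allow beliefs about $P$ that never settle. Appendix \ref{app:example} gives an example that meets all of those hypotheses and in which \eqref{eq:formula} has no limit.

\section{Related Literature}\label{sec:lit}

Proposition \ref{prop:main}, the constant $c(\pi)$, and the plan of reducing the contest to a chi-squared comparison of residual variances are due to MOPP. They relate the result to the overfitting of the Akaike criterion studied by \citet{Nishii}. We know of no proof other than theirs.

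That proof applies Theorem 4 of \citet{KTK}, a general higher-order Laplace expansion, to priors with four derivatives. It then evaluates the expansion from the Hessian of the log-likelihood, its inverse, and the third derivatives. The resulting remainder, $O_\Prob(n^{-2})$, is smaller than our $o(n^{-1})$, but the theorem does not need that precision. Here the cited theorem and the computation are both replaced by \eqref{eq:key} and a tail bound.

MOPP's last step infers part (ii) from an event of the form $\{\zeta_n>O_\Prob(1)\}$, with $\zeta_n$ asymptotically chi-squared. This needs a further argument, since $\zeta_n+1$ is itself $O_\Prob(1)$. The variance limit in Lemma \ref{lem:moments} provides it, by reducing the threshold to a function of $X$.

\paragraph{Relation to Stein's Identity.} Integrating by parts against a posterior is not new. \citet{W89,W92}, \citet{Sun} and \citet{Weng} obtain posterior expansions from versions of Stein's identity for the normal density. \citet{FGRS} use Stein's method to bound the error of normal approximations to posteriors, including that of a regression with unknown variance. The closest work is \citet{Rosa}, who uses vector fields $F$ and the expression $\dv F+F\cdot\nabla\log\pi$ to prove semiparametric Bernstein--von Mises theorems, and observes that this expression governs the bias of a posterior mean. Step 2 in the proof of Lemma \ref{lem:moments} is an elementary instance of that principle. Step 1 is the classical argument for posterior consistency; see \citet{Berk}. What we add is the pair of fields that makes the calculation exact for this problem, the conditioning argument, and the example.

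\section{Discussion and Conclusion}\label{sec:conc}

The large-sample contest depends on two posterior moments, and in a Gaussian regression each is the posterior mean of a directional derivative of the log-likelihood. Concentration of the posterior is therefore enough to evaluate both to order $1/n$. The calculation also shows how priors survive in the limit. They act through the slope of the log density in $\sigma^2$ and through beliefs about the covariates, and each only moves the threshold that a chi-squared variable must exceed.

\appendix

\section{Main Appendix}\label{app:main}

\subsection{Proof of Lemma \ref{lem:decomp}}

\lemdecomp*

\begin{proof}
The likelihood is a function of $(P,X)$ times a function of $(\theta,Y,X)$, and the prior is a product. So $P$ and $\theta$ are independent under the posterior, and the posterior of $P$ depends only on $X$. In the agent's eyes a new $x$ is therefore independent of $\theta$, and the variance of the new $y$ given $x$ is
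$\E_\pi[\sigma^2\mid D_n]+x_J'\V_\pi[\beta\mid D_n]x_J$.
The minimal mean squared error is the average of this conditional variance over $x$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:moments}}

\lemmoments*

\begin{proof}
By the strong law of large numbers, $(\hat\beta_n,v_n)\to\theta^*:=(\beta_J^*,\sigma_J^2)$ and $S_n\to\Sigma_J$ almost surely. Fix a data sequence for which this holds, and take $n$ large throughout. Put $\ell_n:=e^{-h_n}$ and $Z_n:=\int_\Theta\pi\ell_n^n$. Write $\E_n$ for expectation under the posterior density $\pi\ell_n^n/Z_n$.

\medskip\noindent\textsc{Step 1 (Concentration):}
Let $w_n:=s+v_n+q_n$. There is a constant $\kappa>0$ with $w_n\ge\kappa(1+s+|\beta|^2)$. With $z=(v_n+q_n)/s$,
\[
w_n\ell_n^2=(1+z)e^{-z}\le1,\qquad\text{and}\qquad \ell_n^2\le s^{-1}e^{-v_n/s}.
\]
So $\ell_n$ tends to zero, uniformly in $n$, as $s+|\beta|\to\infty$ or $s\to0$. On compact sets it converges uniformly to the function $\ell$ obtained by replacing $(\hat\beta_n,v_n,S_n)$ with their limits. Hence $\ell_n\to\ell$ uniformly on $\Theta$.

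The function $\ell$ vanishes in the same way and is maximized only at $\theta^*$. For any open ball $B$ centered at $\theta^*$ we can thus choose $\sup_{B^c}\ell<r<R<\ell(\theta^*)$. Then $\ell_n\le r$ outside $B$, and $\ell_n\ge R$ on a fixed neighborhood of $\theta^*$, which has prior mass $\delta>0$. Since $\pi$ integrates to one,
\begin{equation}\label{eq:tail}
Z_n\ge\delta R^n,\qquad
\E_n[w_n\one_{B^c}]=\frac1{Z_n}\int_{B^c}(w_n\ell_n^2)\,\ell_n^{n-2}\,\pi\le\frac{r^{n-2}}{\delta R^n}=o(1/n).
\end{equation}
As $B$ is arbitrary, the posterior concentrates at $\theta^*$. Moreover, $\beta$ has finite posterior variance and $\bar\beta_n:=\E_n\beta\to\beta_J^*$.

\medskip\noindent\textsc{Step 2 (Integration by Parts):}
Let $F_n$ be vector fields whose components are polynomials in $\theta$ of degree at most two, with coefficients converging to those of a field $F$. Suppose $|F_n\cdot\nabla h_n|\le Cw_n$ for a constant $C$. We claim that
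\begin{equation}\label{eq:ibp}
n\,\E_n[F_n\cdot\nabla h_n]\to(\dv F+F\cdot\nabla\log\pi)(\theta^*).
\end{equation}
Take $B$ as above, with closure in $\Theta$, and let $g_n:=\dv F_n+F_n\cdot\nabla\log\pi$. Then
\[
\dv(F_n\pi\ell_n^n)=(g_n-nF_n\cdot\nabla h_n)\,\pi\ell_n^n .
\]
On $\partial B$ the field $F_n\pi\ell_n^n$ is $O(r^n)$, so the divergence theorem gives
\[
\E_n[g_n\one_B]-n\,\E_n[(F_n\cdot\nabla h_n)\one_B]=O(r^n/R^n)\to0 .
\]
By \eqref{eq:tail}, dropping $\one_B$ from the second term changes it by $o(1)$. The first term tends to the right side of \eqref{eq:ibp}, because $g_n$ converges uniformly on the closure of $B$ to a continuous function and the posterior concentrates at $\theta^*$.

\medskip\noindent\textsc{Step 3 (Two Fields):}
First take $F_n=(s(\beta-\hat\beta_n),2s^2)$. By \eqref{eq:key}, $F_n\cdot\nabla h_n=s-v_n$, whose absolute value is at most $w_n$. At $\theta^*$ we have $\dv F=(|J|+4)\sigma_J^2$ and $F=(0,2\sigma_J^4)$. So \eqref{eq:ibp} gives $n(\E_n s-v_n)\to c(\pi)$.

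Next take $F_n=(s(\beta-\bar\beta_n)_j\,e_i,\,0)$, where $e_i$ is a coordinate vector of $\R^{|J|}$. By \eqref{eq:h},
\[
F_n\cdot\nabla h_n=\big(S_n(\beta-\hat\beta_n)\big)_i\,(\beta-\bar\beta_n)_j .
\]
This is bounded in absolute value by a constant times $w_n$, and its posterior mean is $(S_n\V_\pi[\beta\mid D_n])_{ij}$. At $\theta^*$ we have $\dv F=\sigma_J^2\one_{\{i=j\}}$ and $F=0$. So \eqref{eq:ibp} gives $nS_n\V_\pi[\beta\mid D_n]\to\sigma_J^2\I$, and the last claim follows from $S_n\to\Sigma_J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\propmain*

\begin{proof}
\emph{Models that omit a relevant covariate lose.} By Lemmas \ref{lem:decomp} and \ref{lem:moments} and $U_n(\pi)=O_\Prob(1)$, we have $L^*(\pi,D_n)\to\sigma^2_{J(\pi)}$ in probability for each $\pi\in\Pi$. By \eqref{eq:pop}, this limit is $\sigma_0^2$ for $\pi^*$ and is strictly larger when $J_0\not\subseteq J(\pi)$. Since $\Pi$ is finite, (i) follows.

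\medskip\noindent\emph{Larger models keep winning.} Let $J=J(\pi)$. By Lemma \ref{lem:moments}, almost surely $n\V_\pi[\beta\mid D_n]$ lies between $(1\pm o(1))\sigma_0^2\Sigma_J^{-1}$ in the positive semidefinite order. Hence $U_n(\pi)=(1+o(1))\sigma_0^2\tau_n(\pi)$. Since $U_n(\pi)=O_\Prob(1)$, it follows that $\tau_n(\pi)=O_\Prob(1)$ and
\[
nL^*(\pi,D_n)=nv_n(J)+c(\pi)+\sigma_0^2\tau_n(\pi)+o_\Prob(1).
\]
The same holds for $\pi_0$. Subtracting,
\[
\frac{n}{\sigma_0^2}\big(L^*(\pi_0,D_n)-L^*(\pi,D_n)\big)=\zeta_n-T_n+o_\Prob(1),
\qquad
\zeta_n:=\frac{n\,(v_n(J_0)-v_n(J))}{\sigma_0^2}.
\]
Here $T_n=O_\Prob(1)$, and by Lemma \ref{lem:decomp} it is a function of $X$.

With probability tending to one, $X$ has full column rank. Given such an $X$, the vector $(Y-X\beta_0)/\sigma_0$ is standard normal. The variable $\zeta_n$ is the squared length of its projection on a $d$-dimensional space, namely the part of the column space of $X_J$ orthogonal to that of $X_{J_0}$. Thus $\zeta_n\mid X\sim\chi^2_d$. Conditioning on $X$, for every $\eta>0$,
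\[
\E[G_d(T_n+\eta)]-o(1)\le\Prob\big(L^*(\pi,D_n)<L^*(\pi_0,D_n)\big)\le\E[G_d(T_n-\eta)]+o(1).
\]
Since $G_d$ is uniformly continuous, this proves \eqref{eq:formula}.

Choose $K$ with $\Prob(T_n\le K)\ge1/2$ for all large $n$. Then $\E[G_d(T_n)]\ge G_d(K)/2>0$, so the lower limit is positive. Finally,
$\sigma_0^2T_n=c(\pi)-c(\pi_0)+U_n(\pi)-U_n(\pi_0)+o_\Prob(1)$.
If $U_n(\pi)-U_n(\pi_0)$ converges in distribution, so does $T_n$, and $\E[G_d(T_n)]$ converges.
\end{proof}

\section{Supplementary Material}\label{app:supp}

\subsection{The Winning Probability Need Not Converge}\label{app:example}

Let $k=2$, $\beta_0=(1,0)'$ and $\sigma_0^2=1$. Under the true covariate distribution $P_0$, let $x_1$ and $x_2$ be independent and symmetric, with squares uniform on $(1/2,3/2)$. Then $\Sigma=\I$. For $t\in(0,1]$, define $P_t$ by drawing $x$ from $P_0$ and, with probability $t$, multiplying it by
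\[
\sqrt{1+(3+\sin\log t)/t}\ \ge\ \sqrt3 .
\]
Each $P_t$ has a density and bounded support, and $\E_{P_t}[xx']=(4+\sin\log t)\I$.

Take $J(\pi_0)=\{1\}$ and $J(\pi)=\{1,2\}$. Both agents use the family $\{P_t\}_{t\in[0,1]}$. Under each prior, $t$ is uniform, $\beta\sim\mathcal N(0,\I/|J|)$, and $\sigma^2$ is standard exponential, all independently. In particular, the agents have the same expected loss before seeing data.

A rescaled draw falls where $P_0$ has zero density. Under $\Prob$, the posterior density of $t$ is therefore $(n+1)(1-t)^n$ almost surely. So $M_n=m_n\I$ for both agents, where
\[
m_n=4+(n+1)\int_0^1\sin(\log t)(1-t)^n\,dt\in[3,5].
\]
By Lemma \ref{lem:moments}, $U_n=O_\Prob(1)$ for both, and all the hypotheses of MOPP's Proposition 3 hold. Here $c(\pi)-c(\pi_0)=1$ and $T_n=1+m_n$. By \eqref{eq:formula}, the larger model wins with probability $G_1(1+m_n)+o(1)$.

Write $\sin\log t=\operatorname{Im}t^{\mathrm i}$ and substitute $t=z/n$. Dominated convergence gives
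\[
m_n=4+\operatorname{Im}\Big(n^{-\mathrm i}\int_0^\infty z^{\mathrm i}e^{-z}\,dz\Big)+o(1)
=4+|\Gamma(1+\mathrm i)|\sin(\varphi-\log n)+o(1),
\]
where $\varphi=\arg\Gamma(1+\mathrm i)$. The Gamma function has no zeros, and $\log n$ tends to infinity in steps that tend to zero. So $m_n$ has an interval of limit points. As $G_1$ is continuous and strictly decreasing on $(0,\infty)$, the winning probability does not converge.

\subsection{The Winner with Small $n$}

MOPP's Propositions 1 and 2 concern conjugate priors with common hyper-parameters $a_0>1$ and $b_0,\gamma>0$. With $p=|J|\ge1$, these are $\sigma^2\sim\text{Inv-Gamma}(a_0,b_0)$ and $\beta\mid\sigma^2\sim\mathcal N(0,\sigma^2\I/(\gamma p))$. The vector $x_J$ is modeled as centered normal, with an independent $\text{Inv-Wishart}(\gamma p\,\I,2p+1)$ prior on its covariance.

Put $A=X_J'X_J+\gamma p\,\I$. Conjugate updating gives $\V_\pi[\beta\mid D_n]=\E_\pi[\sigma^2\mid D_n]A^{-1}$ and $M_n=A/(n+p)$. Given $X$ and $\sigma^2$, the vector $Y$ is centered normal with covariance $\sigma^2(\I+X_JX_J'/(\gamma p))$, which yields the posterior mean of $\sigma^2$. By Lemma \ref{lem:decomp},
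\[
L^*(\pi,D_n)=\frac{2b_0+Q_J}{2a_0+n-2}\Big(1+\frac{p}{n+p}\Big),\qquad
Q_J:=Y'\Big(\I+\frac{X_JX_J'}{\gamma p}\Big)^{-1}Y\in[0,|Y|^2].
\]
For $n\ge1$ the second factor is strictly increasing in $p$.

If $n=1$, then $Q_J=y^2/\big(1+\frac1{\gamma p}\sum_{j\in J}x_j^2\big)$. An average is at most a maximum, so the single covariate with the largest $x_j^2$ minimizes both factors. When all single-covariate models compete, the winner is therefore one of them. This is their Proposition 1.

For any fixed $n\ge1$, the ratio of the first factors of two models is at most $1+|Y|^2/(2b_0)$, which tends to one as $b_0\to\infty$. So in a finite set of such priors, the probability that a model of smallest dimension wins tends to one. This is their Proposition 2.

\end{document}
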